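\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\title{The order of the largest induced forests in sparse bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every bipartite graph has an induced forest on half of its vertices. Akiyama and Watanabe conjectured that planarity raises this fraction to $\frac58$, and Alon asked how far sparsity alone raises it. For average degree at most $d$, the surplus over $\frac12$ was known to lie between $d^{-O(d)}$ and $e^{-\Omega(\sqrt d)}$. We improve both bounds and show that the surplus is $2^{-\Theta(d)}$. This answers Alon's question up to the constant in the exponent, and it gives the construction that Conlon, Fox and Sudakov asked for. Our examples are obtained by iterating the cube. We also show that the surplus is $2^{-\Theta(t)}$ for bipartite graphs with no $K_t$ minor, and $\Theta(\frac{\log g}{g})$ for bipartite graphs of Euler genus at most $g$.
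\end{abstract}

\section{Introduction}

In 1979, Albertson and Berman~\cite{AB79} conjectured that half of the vertices of any planar graph can be chosen to induce a forest. Counterexamples were found in 2026~\cite{Makarov26,Jung26,CGJ26}. In a bipartite graph, one half is always available, because the larger side is an independent set. The question there is how much more one can get. Akiyama and Watanabe~\cite{AW87}, and independently Albertson and Haas~\cite{AH98}, conjectured that the right fraction for bipartite planar graphs is $\frac58$, the value attained by the cube. Wang, Xie and Yu~\cite{WXY17} proved the fraction $\frac47$. For the larger class of triangle-free planar graphs, Le~\cite{Le18} proved $\frac59$, following Salavatipour~\cite{Salavatipour06} and Dross, Montassier and Pinlou~\cite{DMP19}.

Motivated by this conjecture, Alon~\cite{Alon03} asked how much is gained over one half from sparsity alone. Let $\varphi(G)$ be the maximum order of an induced forest of $G$, and let $n(G)$ be the order of $G$. Define the \emph{surplus} of a class $\mathcal G$ of bipartite graphs to be
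\[
\inf_{G\in\mathcal G}\ \frac{\varphi(G)}{n(G)}-\frac12 .
\]
The conjecture of Akiyama and Watanabe says that bipartite planar graphs have surplus $\frac18$. Let $s(d)$ be the surplus of the bipartite graphs of average degree at most $d$. Alon proved that
\[
e^{-O(d^2)}\le s(d)\le e^{-\Omega(\sqrt d)}
\]
and posed the problem of closing the gap. Conlon, Fox and Sudakov~\cite{CFS14} raised the lower bound to $(2^7d^2)^{-4d}$ for positive integers $d$, and asked in particular whether the upper bound can be lowered to $e^{-\Omega(d)}$. To our knowledge, neither bound has been improved since; see the recent account in~\cite{CLW26}.

In this paper we prove that $s(d)=2^{-\Theta(d)}$ (Theorem~\ref{thm:main}). We also solve the problem of Akiyama and Watanabe for graphs with no $K_t$ minor, up to the constant in the exponent (Theorem~\ref{thm:minor}), and for surfaces, up to a constant factor (Theorem~\ref{thm:genus}). We do not settle the planar conjecture itself. For planar graphs our bounds are much weaker than those of~\cite{WXY17,Le18}.

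\subsection{Previous techniques}

If the \emph{maximum} degree is bounded, the surplus is polynomially large. Alon, Mubayi and Thomas~\cite{AMT01} showed that a connected graph $G$ of order $n$, independence number $\alpha$ and maximum degree $\Delta\ge3$ satisfies
\begin{equation}\label{eq:AMT}
\varphi(G)\ge \alpha+\frac{n-\alpha}{(\Delta-1)^2}.
\end{equation}
A bound on the average degree is much less restrictive, since a few vertices of very large degree can meet most of the edges.

The lower bounds of Alon~\cite{Alon03} and of Conlon, Fox and Sudakov~\cite{CFS14} produce a \emph{star forest}, that is, a forest whose components are stars or isolated vertices. One starts with the larger side $B$ and deletes a set $T\subseteq B$ of vertices of large degree. One then adds a set $I$ of vertices from the other side whose neighborhoods in $B\setminus T$ are pairwise disjoint. The gain is $|I|-|T|$. Conlon, Fox and Sudakov try $4d$ degree thresholds for $T$, and show that each threshold that fails accounts for $\frac n8$ new edges. Consecutive thresholds may differ by a factor polynomial in $d$, which is why their exponent has order $d\log d$.

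\subsection{Our technique}

For the lower bound we use the same kind of star forest, but no sequence of thresholds. We choose $I$ by sampling vertices with probability $p$, and let $T$ be the set of vertices with at least two neighbors in $I$. Each value of $p$ gives one inequality, and we integrate these inequalities with weight $p^{-2}$. Under this weight the cost of a vertex with $k\geq1$ neighbors is exactly $k-1$, so the total cost is at most the number of edges. The gain is $\int dp/p$ per vertex, which is logarithmic in the range of $p$. Summing over scales is a familiar way to prove that a graph has many edges; see, for example, Radhakrishnan and Ta-Shma~\cite{RT00}.

For the upper bound we start from the cube, whose largest induced forest exceeds half of its order by exactly one. We show how to attach four copies of a graph with this property to a new cube so that the property survives. Each round multiplies the order by more than four and adds at most six to the average degree. The vertices are arranged along a rooted tree, as in the usual closure construction for graphs of small tree-depth.

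\subsection{Our results}

Our main theorem determines the order of the exponent in Alon's problem.

\begin{theorem}\label{thm:main}
Let $d\ge1$ be a real number.
\begin{enumerate}
\item[(i)] Every bipartite graph of order $n$ and average degree at most $d$ has an induced star forest of order at least
\[
\Big(\frac12+\frac{e^{-d/2}}{8(d+2)^2}\Big)n .
\]
\item[(ii)] For arbitrarily large $n$, there is a bipartite graph of order $n$ and average degree at most $d$ in which every induced forest has order at most $\big(\frac12+2^{-d/3}\big)n$.
\end{enumerate}
\end{theorem}

Graphs with no $K_t$ minor can have average degree of order $t\sqrt{\log t}$. The factor $\sqrt{\log t}$ does not appear in their surplus.

\begin{theorem}\label{thm:minor}
There is a constant $c>0$ such that, for every integer $t\ge5$, the surplus of the bipartite graphs with no $K_t$ minor is at least $c\,t^{-4}e^{-t}$ and at most $2^{-(t-1)/3}$.
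\end{theorem}

\begin{theorem}\label{thm:genus}
For $g\ge2$, the surplus of the bipartite graphs of Euler genus at most $g$ is $\Theta\big(\frac{\log g}{g}\big)$.
\end{theorem}

In Section~\ref{sec:main} we derive these three theorems from two tools. The first is proved in Section~\ref{sec:sampling} and the second in Section~\ref{sec:cube}. We write $\psi(G)$ for the maximum order of an induced star forest of $G$, so that $\psi(G)\le\varphi(G)$.

\begin{theorem}\label{thm:sampling}
Let $G$ be a bipartite graph of order $n$, let $D>0$, and let $H$ be the set of vertices of degree greater than $D$. Let $X$ be a non-empty subset of $V(G)\setminus H$, and put
\[
e_1=\sum_{x\in X}|N(x)\cap H|,\qquad e_2=\sum_{x\in X}|N(x)\setminus H| .
\]
Then, for every $\rho$ with $0<\rho\le1$,
\[
\psi(G)\ \ge\ \frac n2+\frac{\rho|X|}{2}\exp\Big(-1-\frac{e_1+\rho De_2/2}{|X|}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:cube}
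For every integer $h\ge1$ there is a connected bipartite graph $G_h$ of order $n_h=\frac83(4^h-1)$, with average degree at most $6h-3$ and treewidth at most $6h-3$, such that
\[
\varphi(G_h)=\frac{n_h}{2}+1 .
\]
\end{theorem}

The proof of Theorem~\ref{thm:sampling} also gives a counterpart of Inequality~\eqref{eq:AMT} that needs no bound on the maximum degree and holds for non-bipartite graphs too.

\begin{corollary}\label{cor:general}
Every graph $G$ with $n$ vertices, $m\ge1$ edges and independence number $\alpha$ satisfies
\[
\psi(G)\ge\alpha+(n-\alpha)\exp\Big(-1-\frac{m}{n-\alpha}\Big).
\]
\end{corollary}

\subsection{Preliminaries}

Graphs are finite and simple. We write $m(G)$ for the number of edges of $G$, $N(v)$ for the neighborhood of $v$, and $G[X]$ for the subgraph induced by $X$. For a vertex set $X$, we put $\deg_X(v)=|N(v)\cap X|$. The \emph{Euler genus} of a graph is the least Euler genus of a surface in which it embeds.

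We use the following known facts.
\begin{enumerate}
\item[(F1)] There is a constant $C$ such that, for $t\ge2$, every graph of order $n$ with no $K_t$ minor has at most $Ct\sqrt{\ln t}\cdot n$ edges (Kostochka~\cite{Kostochka84}, Thomason~\cite{Thomason84}).
\item[(F2)] A bipartite graph of order $n$ and Euler genus at most $g$ has at most $2n+2g$ edges. A connected graph with $n$ vertices and $m$ edges has Euler genus at most $m-n+1$. Both statements follow from Euler's formula; see~\cite{MT01}.
\item[(F3)] A graph of treewidth at most $w$ has no $K_{w+2}$ minor.
\end{enumerate}

\begin{observation}\label{obs:one}
Every bipartite graph $G$ of order $n\ge2$ satisfies $\psi(G)\ge\frac n2+1$.
\end{observation}
\begin{proof}
If one side is empty, then $\psi(G)=n$. Otherwise, take the larger side together with one vertex of the other side.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:minor} and~\ref{thm:genus}}\label{sec:main}

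Since $n_h\ge2\cdot4^h$ for $h\ge1$, the graphs of Theorem~\ref{thm:cube} satisfy
\begin{equation}\label{eq:surplus}
\frac{\varphi(G_h)}{n_h}-\frac12=\frac1{n_h}\le\frac{4^{-h}}2 .
\end{equation}

\subsection{Bounded average degree}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $G$ be a bipartite graph of order $n$ with $m(G)\le dn/2$. We apply Theorem~\ref{thm:sampling} with
\[
D=\frac{d(d+2)}2,\qquad \rho=\frac1D,\qquad X=V(G)\setminus H .
\]
Here $\rho\le1$ because $d\ge1$. We have $|H|\le dn/D=\frac{2n}{d+2}$, so $|X|\ge\frac{dn}{d+2}$.

The number $e_1$ counts the edges between $X$ and $H$, and $e_2=2m(G[X])$. Hence
\[
e_1+\frac{\rho De_2}{2}=e_1+m(G[X])\le m(G)\le\frac{dn}2\le\frac{d+2}2\,|X| .
\]
Theorem~\ref{thm:sampling} now gives
\[
\psi(G)-\frac n2\ \ge\ \frac{|X|}{d(d+2)}\,e^{-2-d/2}\ \ge\ \frac{e^{-2-d/2}}{(d+2)^2}\,n ,
\]
and (i) follows since $e^2<8$.

(ii) If $d<3$, then $2^{-d/3}>\frac12$, and any edgeless graph will do. Otherwise, let $h=\lfloor\frac{d+3}6\rfloor$. Then $h\ge1$, the average degree of $G_h$ is at most $6h-3\le d$, and $h>\frac{d-3}6$. By Inequality~\eqref{eq:surplus},
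\[
\frac{\varphi(G_h)}{n_h}-\frac12<\frac12\cdot4^{-(d-3)/6}=2^{-d/3}.
\]
A disjoint union of copies of $G_h$ has the same average degree and the same ratio $\varphi/n$.
\end{proof}

\subsection{Excluded minors}

Fix $t\ge5$. By (F1), there is a number $\kappa\ge1$ with $\kappa=O(t\sqrt{\log t})$ such that every graph of order $n$ with no $K_t$ minor has at most $\kappa n$ edges. The next lemma is a folklore contraction argument, which we include for completeness.

\begin{lemma}\label{lm:minor}
Let $G$ be a graph with no $K_t$ minor, and let $H\subseteq V(G)$. There is a set $Y\subseteq V(G)\setminus H$ with $|Y|\le\kappa|H|$ such that every vertex outside $H\cup Y$ has at most $t-2$ neighbors in $H$.
\end{lemma}
\begin{proof}
Choose a largest set $Y\subseteq V(G)\setminus H$ for which we can assign to each $y\in Y$ a two-element subset $\pi_y$ of $N(y)\cap H$, with all the pairs $\pi_y$ distinct. Let $M$ be the graph on $H$ whose edges are these pairs. Contracting each $y$ into a vertex of $\pi_y$ shows that $M$ is a minor of $G$. Thus $|Y|=m(M)\le\kappa|H|$.

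Let $x\notin H\cup Y$. By the choice of $Y$, the set $N(x)\cap H$ is a clique of $M$. After the same contractions, this clique and $x$ form a complete graph on $\deg_H(x)+1$ vertices. Hence $\deg_H(x)\le t-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $G$ be a bipartite graph of order $n$ with no $K_t$ minor. Put $D=4\kappa(\kappa+1)$, and let $H$ be the set of vertices of degree greater than $D$. Then $|H|\le2\kappa n/D$. Take $Y$ from Lemma~\ref{lm:minor}, and let $X=V(G)\setminus(H\cup Y)$. Since
\[
|H|+|Y|\le(\kappa+1)\frac{2\kappa n}{D}=\frac n2,
\]
we have $|X|\ge n/2$. In the notation of Theorem~\ref{thm:sampling},
\[
e_1\le(t-2)|X|\qquad\text{and}\qquad e_2\le2m(G)\le2\kappa n\le4\kappa|X| .
\]
Choose $\rho=\frac1{2\kappa D}$. Then $e_1+\rho De_2/2\le(t-1)|X|$, so
\[
\psi(G)-\frac n2\ \ge\ \frac{\rho|X|}2\,e^{-t}\ \ge\ \frac{e^{-t}}{32\kappa^2(\kappa+1)}\,n .
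\]
This proves the lower bound, because $\kappa^3=O(t^4)$.

For the upper bound, let $h=\lfloor\frac{t+1}6\rfloor\ge1$. By (F3), $G_h$ has no $K_{6h-1}$ minor, and $6h-1\le t$. Since $h\ge\frac{t-4}6$, Inequality~\eqref{eq:surplus} bounds the surplus by $\frac12\cdot4^{-(t-4)/6}=2^{-(t-1)/3}$.
\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
For the lower bound, let $G$ be a bipartite graph of order $n$ and Euler genus at most $g$. We may assume that $n\ge2$. We consider two cases.
\begin{description}
\item[Case 1] $n\le4g/\ln g$. By Observation~\ref{obs:one},
\[
\frac{\varphi(G)}n-\frac12\ge\frac1n\ge\frac{\ln g}{4g}.
\]
\item[Case 2] $n>4g/\ln g$. By (F2), the average degree of $G$ is at most $4+4g/n<4+\ln g$. Theorem~\ref{thm:main}(i) gives
\[
\frac{\varphi(G)}n-\frac12\ \ge\ \frac{1}{8e^2\sqrt g\,(6+\ln g)^2}=\Omega\Big(\frac{\log g}g\Big).
\]
\end{description}

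For the upper bound we may assume that $g\ge24$, since the surplus is never more than $\frac12$. Let $h\ge1$ be the largest integer with $3hn_h\le g$. The graph $G_h$ is connected and has fewer than $3hn_h$ edges, so its Euler genus is at most $g$ by (F2). Since $n_{h+1}=4n_h+8\le5n_h$, the choice of $h$ gives $g<15(h+1)n_h$. Also $h\le\log_4g$. Therefore
\[
\frac{\varphi(G_h)}{n_h}-\frac12=\frac1{n_h}<\frac{15(1+\log_4g)}{g}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:sampling}}\label{sec:sampling}

For an integer $k\ge0$ and $p\in[0,1]$, let $f_k(p)$ be the probability of at least two successes in $k$ independent trials, each with success probability $p$.

\begin{claim}\label{clm:integral}
For every integer $k\ge0$ and every $\rho$ with $0<\rho\le1$,
\[
\int_0^\rho\frac{f_k(p)}{p^2}\,dp\ \le\ \min\Big\{k,\ \frac{\rho k^2}2\Big\}.
\]
\end{claim}
\begin{proof}
Since $f_0=f_1=0$, we may assume that $k\ge2$. A union bound over pairs of trials gives $f_k(p)\le\binom k2p^2$, which proves the second bound.

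For the first bound, we have $f_k(p)=1-(1-p)^k-kp(1-p)^{k-1}$, and hence $f_k'(p)=k(k-1)p(1-p)^{k-2}$. Moreover, $f_k(1)=1$, and $f_k(p)/p\to0$ as $p\to0$. Integration by parts gives
\[
\int_0^1\frac{f_k(p)}{p^2}\,dp=-1+\int_0^1k(k-1)(1-p)^{k-2}\,dp=k-1. \qedhere
\]
\end{proof}

In the next lemma, $G$ need not be bipartite.

\begin{lemma}\label{lm:sampling}
Let $B$ be an independent set of a graph $G$, and let $X\subseteq V(G)\setminus B$. If $0<q\le\rho\le1$, then
\[
|X|\ln\frac\rho q\ \le\ \frac{\psi(G)-|B|}{q}+\rho\,m(G[X])+\sum_{b\in B}\min\Big\{\deg_X(b),\ \frac{\rho\deg_X(b)^2}2\Big\}.
\]
\end{lemma}
\begin{proof}
Let $\gamma=\psi(G)-|B|$. Since $B$ is independent, $\gamma\ge0$.

Fix $p\in[q,\rho]$, and form $I$ by choosing each vertex of $X$ independently with probability $p$. Let $T$ be the set of vertices of $B$ with at least two neighbors in $I$. Obtain an independent set $I'$ from $I$ by removing one end of each edge of $G[I]$.

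In the subgraph induced by $I'\cup(B\setminus T)$, every edge has an end in $B\setminus T$, and every vertex of $B\setminus T$ has degree at most one. So this subgraph is a star forest, and
\[
\gamma\ \ge\ |I'|-|T|\ \ge\ |I|-m(G[I])-|T| .
\]
Taking expectations, we obtain
\[
p|X|\ \le\ \gamma+p^2\,m(G[X])+\sum_{b\in B}f_{\deg_X(b)}(p).
\]
Divide this inequality by $p^2$ and integrate over $[q,\rho]$. The left-hand side becomes $|X|\ln(\rho/q)$. The first term on the right contributes $\gamma(1/q-1/\rho)\le\gamma/q$, and the second contributes at most $\rho\,m(G[X])$. Claim~\ref{clm:integral} bounds the remaining terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $A$ and $B$ be the sides of $G$, and let $0<q\le\rho$. Apply Lemma~\ref{lm:sampling} to the independent set $B$ and the set $X\cap A$. Apply it again to the independent set $A$ and the set $X\cap B$. Neither $X\cap A$ nor $X\cap B$ spans an edge, so the sum of the two inequalities is
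\[
|X|\ln\frac\rho q\ \le\ \frac{2\psi(G)-n}q+\sum_{v\in V(G)}\min\Big\{\deg_X(v),\ \frac{\rho\deg_X(v)^2}2\Big\}.
\]
For $v\in H$, we bound the minimum by $\deg_X(v)$. These terms add up to $e_1$. For $v\notin H$, we have $\deg_X(v)\le D$, and we bound the minimum by $\rho D\deg_X(v)/2$. These terms add up to $\rho De_2/2$. Writing $R=e_1+\rho De_2/2$, we get
\[
|X|\ln\frac\rho q\ \le\ \frac{2\psi(G)-n}q+R .
\]
Now choose $q=\rho\exp(-1-R/|X|)$. The left-hand side equals $|X|+R$, so $2\psi(G)-n\ge q|X|$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Apply Lemma~\ref{lm:sampling} with $B$ a maximum independent set, $X=V(G)\setminus B$ and $\rho=1$. The last two terms in the lemma add up to at most $m$. The choice $q=\exp(-1-m/|X|)$ gives $\psi(G)-\alpha\ge q|X|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cube}}\label{sec:cube}

\subsection{Iterating the cube}

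We describe the cube as the bipartite graph with sides $\{a_1,a_2,a_3,a_4\}$ and $\{b_1,b_2,b_3,b_4\}$ in which $a_i$ is adjacent to $b_j$ exactly when $i\ne j$. Let $G_1$ be the cube.

For $h\ge2$, take four disjoint copies $C_1,C_2,C_3,C_4$ of $G_{h-1}$, where $C_i$ has sides $A_i$ and $B_i$. Add a new cube on the vertices $a_1,\dots,a_4,b_1,\dots,b_4$. For all $i\ne j$, join $a_i$ to every vertex of $B_j$, and join $b_i$ to every vertex of $A_j$. The resulting graph is $G_h$. Put
\[
A_i^+=A_i\cup\{a_i\},\qquad B_i^+=B_i\cup\{b_i\},\qquad A=\bigcup_{i=1}^4A_i^+,\qquad B=\bigcup_{i=1}^4B_i^+ .
\]
Then $G_h$ is bipartite with sides $A$ and $B$, and
\begin{equation}\label{eq:nbr}
N(a_i)=B\setminus B_i^+,\qquad N(b_i)=A\setminus A_i^+ .
\end{equation}

\begin{claim}\label{clm:basic}
The graph $G_h$ is connected, has order $n_h$, and has a perfect matching. Its average degree and its treewidth are at most $6h-3$.
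\end{claim}
\begin{proof}
We use induction on $h$. The cube is connected, is $3$-regular, has $n_1=8$ vertices, and has a perfect matching. It has a tree decomposition of width $3$, with a central bag $\{a_1,\dots,a_4\}$ adjacent to the four bags $\{b_i\}\cup N(b_i)$.

Let $h\ge2$. The order of $G_h$ is $4n_{h-1}+8=n_h$. Perfect matchings of the four copies and of the new cube together form a perfect matching of $G_h$. Every vertex of a copy has exactly three neighbors in the new cube. So $G_h$ is connected, and
\[
2m(G_h)=8m(G_{h-1})+24n_{h-1}+24\le(6h-9)\,4n_{h-1}+24n_{h-1}+24\le(6h-3)\,n_h .
\]

Finally, take a tree decomposition of each $C_i$ of width at most $6h-9$. Add the six vertices $a_j,b_j$ with $j\ne i$ to each of its bags. Join one bag of each of the four decompositions to a central bag consisting of the eight new vertices. This is a tree decomposition of $G_h$ of width at most $\max\{6h-3,7\}=6h-3$.
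\end{proof}

\subsection{Excluding large induced forests}

By Claim~\ref{clm:basic} and Observation~\ref{obs:one}, the next lemma completes the proof of Theorem~\ref{thm:cube}.

\begin{lemma}\label{lm:forest}
Every induced forest of $G_h$ has order at most $\frac{n_h}2+1$.
\end{lemma}
\begin{proof}
We use induction on $h$. Deleting two vertices from the cube leaves six vertices and at least six edges, and hence leaves a cycle. This settles $h=1$.

Let $h\ge2$, and put $r=n_{h-1}/2\ge4$. Then $|A_i|=|B_i|=r$ and $|A|=|B|=4r+4$. Let $F$ be a vertex set that induces a forest in $G_h$. We must show that $|F|\le4r+5$. By induction,
\begin{equation}\label{eq:copy}
|F\cap V(C_i)|\le r+1\qquad\text{for } i=1,2,3,4 .
\end{equation}
We also use the following consequence of~\eqref{eq:nbr}, in which $\{i,j,k,l\}=\{1,2,3,4\}$.
\begin{itemize}
\item[$(\ast)$] If $a_i,a_j\in F$, then $F$ has at most one vertex in $B_k^+\cup B_l^+$. If $b_i,b_j\in F$, then $F$ has at most one vertex in $A_k^+\cup A_l^+$.
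\end{itemize}
Indeed, two such vertices would form a $4$-cycle with the given pair.

Let $P=F\cap\{a_1,\dots,a_4\}$ and $Q=F\cap\{b_1,\dots,b_4\}$. The two sides play the same role, so we may assume that $|P|\ge|Q|$. We consider four cases.

\begin{description}
\item[Case 1] $|P|=4$. Any two vertices of $B$ lie in $B_k^+\cup B_l^+$ for some $k\ne l$. By $(\ast)$, we have $|F\cap B|\le1$. Thus $|F|\le|A|+1=4r+5$.

\item[Case 2] $|P|=3$, say $P=\{a_1,a_2,a_3\}$. By $(\ast)$, the set $F$ has at most one vertex in $B_i^+\cup B_4^+$ for each $i\in\{1,2,3\}$. If $|F\cap B|\ge3$, then $F$ must therefore contain vertices $y_i\in B_i^+$ for $i=1,2,3$. But then $a_1y_2a_3y_1a_2y_3$ is a $6$-cycle. Hence $|F\cap B|\le2$. Since $a_4\notin F$, we get $|F|\le(|A|-1)+2=4r+5$.

\item[Case 3] $|P|=2$, say $P=\{a_1,a_2\}$. Put
\[
W=A_3\cup A_4\cup B_3^+\cup B_4^+\qquad\text{and}\qquad z=|F\cap\{b_1,b_2\}| .
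\]
By Inequality~\eqref{eq:copy} for $C_1$ and $C_2$,
\[
|F|\le2(r+1)+2+z+|F\cap W| .
\]
So it is enough to show that $z+|F\cap W|\le2r+1$. By $(\ast)$, the set $F$ has at most one vertex in $B_3^+\cup B_4^+$. Thus $|F\cap W|\le2r+1$, which settles the case $z=0$.

If $z=2$, then $(\ast)$ also shows that $F$ has at most one vertex in $A_3\cup A_4$. So $z+|F\cap W|\le4\le2r+1$.

Suppose that $z=1$, say $b_1\in F$, and that $|F\cap W|=2r+1$. Then $F$ contains all of $A_3\cup A_4$ and a vertex $y\in B_3^+\cup B_4^+$. The vertex $y$ has a neighbor $x\in A_3\cup A_4$. This follows from~\eqref{eq:nbr} if $y\in\{b_3,b_4\}$, and from the perfect matchings of $C_3$ and $C_4$ otherwise. Now $a_2b_1xy$ is a $4$-cycle in $F$, a contradiction. Hence $|F\cap W|\le2r$ when $z=1$.

\item[Case 4] $|P|\le1$, and hence $|Q|\le1$. By Inequality~\eqref{eq:copy}, we have $|F|\le4(r+1)+2=4r+6$. Suppose that equality holds. Then $P=\{a_i\}$ and $Q=\{b_j\}$ for some $i$ and $j$, possibly equal, and $F$ has $r+1$ vertices in each copy. Choose distinct indices $k,l\notin\{i,j\}$.

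The copy $C_k$ has a perfect matching with $r$ edges, so $F$ contains both ends of an edge $x_ky_k$ with $x_k\in A_k$ and $y_k\in B_k$. In the same way, $F$ contains both ends of an edge $x_ly_l$ with $x_l\in A_l$ and $y_l\in B_l$. Then $a_iy_kx_kb_jx_ly_l$ is a $6$-cycle in $F$, a contradiction. \qedhere
\end{description}
\end{proof}

\section{Conclusion}

We have shown that the surplus of bipartite graphs of average degree at most $d$ is exponentially small in $d$, and no smaller. The lower bound produces star forests, while the proof of Lemma~\ref{lm:forest} uses only cycles of length $4$ and $6$. So the answer $2^{-\Theta(d)}$ is the same for every class of induced subgraphs that contains the star forests and has no cycles of length $4$ or $6$.

Our results also show how many edges are needed to make Observation~\ref{obs:one} tight. By Theorem~\ref{thm:main}(i), a bipartite graph $G$ of order $n$ with $\varphi(G)\le\frac n2+1$ has at least $(1-o(1))\,n\ln n$ edges. For $n=n_h$, the graph $G_h$ has this property and has at most $3n\log_4n$ edges.

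It remains to find the constant in the exponent. Theorem~\ref{thm:main} places $-\frac1d\ln s(d)$ between $\frac{\ln2}3\approx0.231$ and $\frac12+o(1)$. One could try to improve the lower bound on $s(d)$ by using trees other than stars, and the upper bound by iterating a graph other than the cube. The exact surplus of bipartite planar graphs, conjectured by Akiyama and Watanabe to be $\frac18$, is still open.

\end{document}
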